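\documentclass{article}

\usepackage{a4wide, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\dn}{{\downarrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}[1]{\widehat{#1}}

\title{Simultaneous conjugacy search is generically quadratic\\ in every Garside group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that, in every Garside group of finite type, the simultaneous conjugacy search problem for $k\ge\|\Delta\|$ random words can be solved in quadratic time with probability arbitrarily close to~$1$, whatever the conjugating element. In particular, the Anshel--Anshel--Goldfeld key exchange with random public tuples of this size is insecure on every Garside group, linear or not. The algorithm replaces the preferred prefix of cyclic sliding by a single greatest common divisor. The proof uses no representation and no hyperbolicity. It rests on a poset of {\em directions}, whose height is at most $\|\Delta\|$, and on an analogue for this poset of Furstenberg's lemma on random matrix products.
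\end{abstract}

\section{Introduction}

The conjugacy problem can be solved in every Garside group of finite type by computing a finite invariant, such as the set of sliding circuits of Gebhardt and Gonz\'alez-Meneses~\cite{GG}. There are algorithms of the same kind for the {\em simultaneous} conjugacy problem, in which one looks for a single element conjugating $(x_1,\dots,x_k)$ to $(y_1,\dots,y_k)$; see \cite{LL,GM} and, for arbitrary Garside groups, \cite{KTV}. The general bounds on their running times are exponential. In braid groups, however, random instances turn out to be easy in experiments~\cite{Gebhardt,HS}. This matters for cryptography, as the key exchange of Anshel, Anshel and Goldfeld~\cite{AAG} needs hard instances of the simultaneous problem. It is natural to ask whether random instances are easy because of some special feature of braids, or because of the Garside structure itself.

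The rigorous results known to us rely on special features. Caruso and Wiest~\cite{CarW} solved the conjugacy search problem for generic braids in quadratic time, using the combinatorics of braid normal forms. For Artin--Tits groups of spherical type one has an action on a hyperbolic graph~\cite{CalW}. Myasnikov and Ushakov~\cite{MU} analysed attacks on the key exchange by means of free subgroups and free quotients. Tsaban~\cite{Tsaban} broke it over braid groups in polynomial time, using a faithful linear representation. But Haettel and Huang~\cite{HH} have constructed Garside groups that are not linear, and Garside groups that have no nontrivial action on a hyperbolic space.

In this paper we show that, for tuples, the Garside structure alone is enough. Let $G$ be a Garside group of finite type with Garside element $\Delta$, and let $\|\Delta\|$ be the maximal length of $\Delta$ as a product of atoms. A {\em random word of length $n$} is a product of $n$ independent elements with a common law $\mu$. We only require $\mu$ to be {\em admissible}, that is, its support must generate $G/Z(G)$ as a semigroup. For instance, $\mu$ can be uniform on the atoms and their inverses, on the atoms, or on the simple elements. We write $x^g=g^{-1}xg$.

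\begin{theorem}\label{T:main}
Let $G$ be a Garside group of finite type and let $k\ge\|\Delta\|$. There is a deterministic algorithm which, given words of total length $L$ representing two conjugate $k$-tuples, finds a conjugating element, and which has the following property.

For every admissible $\mu$ and every $\eps>0$ there is a constant $K$ such that, if $x_1,\dots,x_k$ are independent random words of lengths at least $K$ and $g$ is any fixed element of $G$, then with probability at least $1-\eps$ the algorithm takes at most $KL^2$ steps on the tuples $(x_1,\dots,x_k)$ and $(x_1^g,\dots,x_k^g)$.
\end{theorem}

The constant $K$ does not depend on $g$, so $g$ may also be drawn from any distribution, independently of the $x_i$.

The algorithm comes from the following idea. Cyclic sliding conjugates $y$ by the greatest common divisor of the initial factors of $y$ and $y^{-1}$. We take instead the greatest common divisor of $k$ whole elements, after removing their central parts. In general, removing powers of $\Delta$ is not sufficient. Let $C\cong\ZZ^r$ be the subgroup of elements of $G$ with finitely many conjugates. In \S\ref{SS:reduced} we choose a positive representative $\red w$ in each coset $Cw$. Let $B_R$ denote the finite interval $[\Delta^{-R},\Delta^R]$.

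\begin{theorem}\label{T:gcd}
Let $k\ge\|\Delta\|$, let $\mu$ be admissible and let $\eps>0$. There is $R$ with the following property. If $x_1,\dots,x_k$ are independent random words of lengths at least $R$, if $a,b_1,\dots,b_k\in G$ are fixed, and if $y_i=a\,x_i\,b_i$, then with probability at least $1-\eps$
$$
\red{y_1}\wedge\cdots\wedge\red{y_k}\ \in\ C\,a\,B_R .
$$
\end{theorem}

So one greatest common divisor reveals the common left factor $a$, modulo $C$ and up to a bounded error. It does so without any knowledge of the $x_i$, and however long $a$ and the $b_i$ are.

\begin{corollary}\label{C:AAG}
Consider the Anshel--Anshel--Goldfeld key exchange in a Garside group of finite type, where each public tuple consists of $k\ge\|\Delta\|$ independent random words. For every $\eps>0$ there is $K$ such that, if these words have lengths at least $K$, then from the public data, of length $L$, one can compute in $KL^2$ steps a list of at most $K$ elements which contains the shared key with probability at least $1-\eps$.
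\end{corollary}

We should say what is not proved. Our method does not reach the case $k=1$, which is the conjugacy search problem for a single element, and it says nothing about the worst case. The constants come from compactness arguments, so they are not explicit. They depend on $G$, and in particular on the number of strands in the case of braids.

The general plan of shortening a tuple by lattice operations and finishing with a short search is that of the heuristic attack of Hofheinz and Steinwandt~\cite{HS}. The model for our analysis is Furstenberg's lemma~\cite{Furstenberg} (see also \cite{BL}): a stationary measure for a strongly irreducible group of matrices gives measure zero to every proper projective subspace. Its proof uses the dimension of subspaces. Our task is to find, in an arbitrary Garside group, substitutes for subspaces, for dimension and for irreducibility.

The paper is organised as follows. Section~\ref{S:background} fixes the notation. In Section~\ref{S:new} we introduce reduced elements (\S\ref{SS:reduced}), directions (\S\ref{SS:directions}) and a compact space on which $G$ acts (\S\ref{SS:space}). Section~\ref{S:random} studies random words and proves Theorem~\ref{T:gcd}. Theorem~\ref{T:main} and Corollary~\ref{C:AAG} are proved in Section~\ref{S:applications}, and Section~\ref{S:examples} contains some examples.

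\section{Background}\label{S:background}

\subsection{Basic facts about Garside groups}\label{SS:basic}

We follow the conventions of \cite[\S2]{GG}; see also \cite{Dehornoy}. Throughout, $(G,P,\Delta)$ is a Garside structure of finite type on a nontrivial group $G$. The relation $a\pre b\Leftrightarrow a^{-1}b\in P$ is a lattice order on $G$, with operations $\wedge$ and $\vee$. It is preserved by left multiplication by any element, and by right multiplication by $\Delta^{\pm1}$. The simple elements are those of $[1,\Delta]$. They are finite in number and include the atoms. Some positive power of $\Delta$ is central.

The integers $\inf(w)$ and $\sup(w)$ are, respectively, the largest $p$ with $\Delta^p\pre w$ and the smallest $q$ with $w\pre\Delta^q$. We let $|w|$ be the least $R\ge0$ such that $w\in B_R=[\Delta^{-R},\Delta^R]$. Then $|w^{-1}|=|w|$ and $|vw|\le|v|+|w|$, and each $B_R$ is finite. If $t\in P$ and $0\le r\le\sup(t)$, then $t\wedge\Delta^r$ is the product of the first $r$ factors of the left normal form of $t$, counting the factors equal to $\Delta$. In particular, $\sup(t\wedge\Delta^r)=r$.

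The group $G$ and the number $k$ are regarded as fixed in all statements about running times, and inputs are words in the atoms and their inverses. The left normal form of $w$ can be updated in time $O(|w|+1)$ when $w$ is multiplied on either side by a simple element or its inverse \cite[\S2.2]{GG}. Hence the normal form of a word of length $L$ is found in time $O(L^2)$. So is the greatest common divisor of positive elements of supremum $O(L)$: one repeatedly divides them by the greatest common divisor of their first factors.

\subsection{Elements with finitely many conjugates}\label{SS:FC}

Let $C$ be the normal subgroup of $G$ formed by the elements with finitely many conjugates. It contains the centre $Z(G)$.

The group $G$ has a finite classifying space~\cite{CMW}, so it is torsion-free and has finite cohomological dimension. A torsion-free group whose conjugacy classes are finite is abelian~\cite{Neumann}, so $C$ is abelian. Moreover, $G$ is translation discrete~\cite{Lee}, and a solvable subgroup of finite cohomological dimension of a translation discrete group is a finite extension of some $\ZZ^m$~\cite{Conner}. Therefore $C\cong\ZZ^r$ for some $r$.

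It follows that the centraliser $G_0$ of $C$ is a normal subgroup of finite index in $G$. The centraliser of any subgroup of finite index is contained in $C$. In particular, the centraliser of $G_0$ is exactly $C$.

\section{New concepts}\label{S:new}

\subsection{Reduced elements}\label{SS:reduced}

We would like to divide an element by its largest prefix in $C$. As $C$ need not be a sublattice of $G$, we first enlarge it slightly. Fix a finite generating set $S$ of $G_0$ and let
$$
\Lambda=\{z\in G\ |\ |s^z|\le|s|\ \text{ for all } s\in S\}.
$$

\begin{lemma}\label{L:Lambda}
The set $\Lambda$ contains $1$, is closed under $\wedge$ and $\vee$, and satisfies $C\Lambda=\Lambda=\Lambda\Delta$. It is a finite union of cosets of $C$.
\end{lemma}

\begin{proof}
The condition $|s^z|\le|s|$ means $z\Delta^{-|s|}\pre sz\pre z\Delta^{|s|}$, and this is preserved by $\wedge$ and $\vee$. Conjugation by $\Delta$ preserves $|\cdot|$, so $\Lambda\Delta=\Lambda$. Finally, two elements $z$ and $z'$ give the same tuple $(s^z)_{s\in S}$ if and only if $z'z^{-1}$ centralises $G_0$, that is, if and only if $Cz=Cz'$. Only finitely many tuples occur for $z\in\Lambda$.
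\end{proof}

Choose a set $\Lambda_0$ of representatives of these cosets, with $1\in\Lambda_0$. Multiplying by central powers of $\Delta$, we may assume that $\Lambda_0\subseteq P$. Let $\kappa=\max\{|\lambda|\ |\ \lambda\in\Lambda_0\}$.

For $w\in G$, the set $\Lambda\cap[\Delta^{\inf(w)},w]$ is finite, non-empty and closed under $\vee$. Its greatest element, which we denote by $\zeta(w)$, is the greatest element of $\Lambda$ below $w$.

\begin{definition}\label{D:reduced}
Write $\zeta(w)=c\lambda$ with $c\in C$ and $\lambda\in\Lambda_0$. The {\bf reduction} of $w$ is $\red w=c^{-1}w$. We say that $w$ is {\bf reduced} if $\red w=w$.
\end{definition}

For $c\in C$ one has $\zeta(cw)=c\,\zeta(w)$. Hence $\red w$ is the only reduced element of the coset $Cw$, and
\begin{equation}\label{E:reduced}
1\pre\zeta(\red w)\pre\red w,\qquad \zeta(\red w)\pre\Delta^\kappa .
\end{equation}

\subsection{Directions}\label{SS:directions}

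An {\bf ideal} is a non-empty subset $I\subseteq G$ which is closed under $\vee$ and such that $a\pre b\in I$ implies $a\in I$. For example, $\dn w=\{a\ |\ a\pre w\}$ is an ideal. An ideal is {\bf bounded} if it is contained in some $\dn w$. Every ideal contains $\Delta^{-j}$ for all large $j$. If $I$ and $J$ are ideals and $g\in G$, then $gI$, $I\Delta^{\pm1}$ and $I\cap J$ are ideals, and $I\subseteq I\Delta$. We write $I\vee J$ for the smallest ideal containing $I$ and $J$.

\begin{definition}
We write $I\lesssim J$ if $I\subseteq J\Delta^j$ for some $j\ge0$. A {\bf direction} is an equivalence class $[I]$ of ideals for the relation ``$I\lesssim J$ and $J\lesssim I$''. Directions are ordered by $[I]\le[J]\Leftrightarrow I\lesssim J$.
\end{definition}

The bounded ideals form the least direction, denoted by $0$. The ideal $G$ alone forms the greatest direction. Any two directions $[I]$ and $[J]$ have a least upper bound, namely $[I\vee J]$. The group $G$ acts on the poset of directions by $g[I]=[gI]$.

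The subgroup $C$ acts trivially. Indeed, if $c\in C$ and all the conjugates of $c$ lie in $B_j$, then $ca=a\,c^a\pre a\Delta^j$ for every $a$. So $cI\lesssim I$, and the same holds for $c^{-1}$.

Directions will play the role of subspaces. The next result is our substitute for dimension.

\begin{proposition}\label{P:height}
If $D_0<D_1<\cdots<D_m$ are directions, then $m\le\|\Delta\|$.
\end{proposition}

\begin{proof}
Choose $I_i\in D_i$. Replacing $I_i$ by $I_0\vee\cdots\vee I_i$, we may assume that $I_0\subseteq\cdots\subseteq I_m$. For $a\in G$ let $I_i^a=I_i\vee\dn a$, which also belongs to $D_i$, and let $\sigma_i(a)$ be the greatest element of $I_i^a\cap[a,a\Delta]$. Then
$$
a\pre\sigma_0(a)\pre\cdots\pre\sigma_m(a)\pre a\Delta .
$$
Say that $a$ {\em separates} $i$ if $\sigma_i(a)\ne\sigma_{i+1}(a)$, that is, if some element of $[a,a\Delta]$ lies in $I_{i+1}^a\setminus I_i^a$. It suffices to find an element separating all of $0,\dots,m-1$, for then $\Delta$ is a product of $m$ nontrivial positive elements.

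We proceed by descending induction. Let $0\le j<m$ and suppose that $a$ separates every $i$ with $j<i<m$; for $j=m-1$, any $a$ will do. Since $D_j\ne D_{j+1}$, there is $u\in I_{j+1}^a\setminus I_j^a$. Replacing $u$ by $u\vee a$, we may assume that $a\pre u$. The increasing sequence $u\wedge a\Delta^r$, for $r\ge0$, starts at $a$ and reaches $u$. Let $b=u\wedge a\Delta^r$ be its last term in $I_j^a$. As $a\pre b\in I_j^a$, we have $I_i^b=I_i^a$ for all $i\ge j$.

The next term $u\wedge a\Delta^{r+1}$ lies in $[b,b\Delta]$ and in $I_{j+1}^a\setminus I_j^a$. So $b$ separates $j$. For $j<i<m$, the element $b\vee\sigma_{i+1}(a)$ lies in $[b,b\Delta]$ and in $I_{i+1}^a$. It does not lie in $I_i^a$, because $\sigma_{i+1}(a)$ does not. So $b$ also separates $i$.
\end{proof}

There is a canonical way of moving one step in a given direction. Let $D\ne0$ and $I\in D$. For $a\in G$ and $j\ge0$, let $\theta_{I,j}(a)$ be the greatest element of $(I\Delta^{-j}\vee\dn a)\cap[a,a\Delta]$. As $j$ grows, this element decreases in the finite set $[a,a\Delta]$, so it is eventually constant. If $I\subseteq I'\Delta^i$, then $\theta_{I,j+i}(a)\pre\theta_{I',j}(a)$. Hence the eventual value depends only on $D$ and $a$. We denote it by $\theta_D(a)$.

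\begin{lemma}\label{L:theta}
Let $D\ne0$ be a direction and let $\theta=\theta_D$.
\begin{enumerate}
\item One has $a\prec\theta(a)\pre a\Delta$ for all $a$. In particular, $\sup(\theta^m(1))\to\infty$ as $m\to\infty$.
\item If $J$ is an ideal with $1\in J$ and $D\le[J]$, then $\theta^m(1)\in J$ for all $m\ge0$.
\item If $gD=D$, then $\theta(ga)=g\,\theta(a)$ for all $a$, and $|g^{\theta^m(1)}|\le|g|$ for all $m\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal $I\Delta^{-j}\vee\dn a$ is unbounded, so it contains some $u\succ a$. It then contains $u\wedge a\Delta$, which is different from $a$ because atoms are simple. Thus $\theta_{I,j}(a)\succ a$ for all $j$. A strictly increasing sequence cannot stay in a finite interval, so Claim~1 follows.

For Claim~2, note that $I\Delta^{-j}\subseteq J$ for large $j$. Hence $a\in J$ implies $\theta(a)\in J$.

For Claim~3, one has $\theta_{gI,j}(ga)=g\,\theta_{I,j}(a)$, which gives the first assertion. Next, $\theta_{I,j}(a\Delta)=\theta_{I,j+1}(a)\Delta$, so $\theta(a\Delta)=\theta(a)\Delta$. Also, $\theta$ is order preserving: if $a\pre b$, then $\theta_{I,j}(a)\vee b$ lies in $(I\Delta^{-j}\vee\dn b)\cap[b,b\Delta]$. Now let $z=\theta^m(1)$. Applying $\theta^m$ to $\Delta^{-|g|}\pre g\pre\Delta^{|g|}$ yields $z\Delta^{-|g|}\pre gz\pre z\Delta^{|g|}$, as required.
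\end{proof}

We will also need to know that large positive elements of $\Lambda$ begin in only finitely many ways. Let $\Theta$ be the set of maps $\theta_D$, where $D$ ranges over the nonzero directions fixed by $G_0$. It is non-empty, since $[G]$ is such a direction.

\begin{lemma}\label{L:rays}
The set $\Theta$ is finite, and $\theta^m(1)\in\Lambda$ for all $\theta\in\Theta$ and $m\ge0$. For every $m$ there is $R$ such that each $z\in\Lambda\cap P$ with $\sup(z)\ge R$ satisfies $\theta^m(1)\pre z$ for some $\theta\in\Theta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:theta}, a map $\theta\in\Theta$ is determined by its values on representatives of the finitely many cosets of $G_0$, and each value has finitely many possibilities. The same lemma gives $\theta^m(1)\in\Lambda$.

If the last assertion fails for some $m$, there are counterexamples $z_j\in\Lambda\cap P$ with $\sup(z_j)\to\infty$. Passing to a subsequence, we may assume that for each $r\ge0$ the element $z_j\wedge\Delta^r$ is eventually constant, equal to $z^{(r)}\in\Lambda$. Then $J=\bigcup_r\dn z^{(r)}$ is an unbounded ideal containing $1$.

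Let $g\in G_0$. For $z=c\lambda$ with $c\in C$ and $\lambda\in\Lambda_0$, one has $g^z=g^\lambda$, so $gz\pre z\Delta^{|g|+2\kappa}$. Hence $gJ\lesssim J$. This holds for $g^{-1}$ too, so $G_0$ fixes $[J]$ and $\theta=\theta_{[J]}$ belongs to $\Theta$. By Lemma~\ref{L:theta}, $\theta^m(1)\in J$. Therefore $\theta^m(1)\pre z_j$ for all large $j$, a contradiction.
\end{proof}

\subsection{The space of reduced ideals}\label{SS:space}

If $I$ is an ideal and $I\cap\Lambda$ is bounded above, then $I\cap\Lambda$ has a greatest element $\zeta(I)$, by the argument of \S\ref{SS:reduced}.

\begin{definition}
An ideal $I$ is {\bf reduced} if $\zeta(I)$ exists and belongs to $\Lambda_0$. We denote by $X$ the set of reduced ideals, with the topology induced by $\{0,1\}^G$.
\end{definition}

For example, $\dn\red w\in X$ for every $w\in G$. Every $I\in X$ contains $1$ and satisfies $I\cap\Lambda\subseteq\dn\Delta^\kappa$. In particular, $[I]<[G]$. For fixed $\lambda\in\Lambda_0$, being an ideal with $\zeta(I)=\lambda$ is a closed condition. So $X$ is compact and metrisable.

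\begin{lemma}\label{L:action}
For $g\in G$ and $I\in X$, there is a unique reduced ideal of the form $cgI$ with $c\in C$. Denote it by $g*I$. This defines an action of $G$ on $X$ by homeomorphisms, in which $C$ acts trivially. Moreover, $[g*I]=g[I]$ and $g*\dn\red w=\dn\red{gw}$.
\end{lemma}

\begin{proof}
Let $z=c\lambda\in gI\cap\Lambda$, with $c\in C$ and $\lambda\in\Lambda_0$. Since $c\pre z$, the ideal $I$ contains $g^{-1}c=c^gg^{-1}$, and hence it contains $c^g\Delta^{-|g|}\in\Lambda$. Thus $c^g\pre\Delta^{\kappa+|g|}$. It follows that $c=g\,c^gg^{-1}\pre\Delta^{\kappa+3|g|}$ and $z\pre\Delta^{2\kappa+3|g|}$. On the other hand, $\Delta^{-|g|}\in gI\cap\Lambda$.

So $\zeta(gI)$ exists and lies in the finite set $B_{2\kappa+3|g|}$. It is therefore determined by the intersection of $I$ with a finite set, that is, it is a locally constant function of $I$. As $\zeta(cgI)=c\,\zeta(gI)$ for $c\in C$, exactly one of the ideals $cgI$ is reduced, and it depends continuously on $I$. The remaining claims follow from this uniqueness, from the normality of $C$, and from the fact that $C$ acts trivially on directions.
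\end{proof}

The purpose of the reduction is the following property, which is our substitute for strong irreducibility.

\begin{proposition}\label{P:irreducible}
Let $D\ne0$ be a direction whose $G$-orbit is finite. Then no $I\in X$ satisfies $D\le[I]$.
\end{proposition}

\begin{proof}
Suppose that $D\le[I]$ with $I\in X$, and let $z_m=\theta_D^m(1)$. By Lemma~\ref{L:theta}, $z_m\in I$ and $\sup(z_m)\to\infty$. The stabiliser $H$ of $D$ has finite index in $G$, so it is finitely generated. For each generator $g$ of $H$, one has $|g^{z_m}|\le|g|$. Hence the $z_m$ lie in finitely many right cosets of the centraliser of $H$, which is contained in $C$.

We can thus write $z_m=c_mb_m$ with $c_m\in C$ and $|b_m|\le j$, where $j$ does not depend on $m$. Then $c_m\Delta^{-j}\pre z_m$, so $c_m\Delta^{-j}\in I\cap\Lambda$ and $c_m\pre\Delta^{\kappa+j}$. This gives $z_m\pre c_m\Delta^j\pre\Delta^{\kappa+2j}$ for all $m$, a contradiction.
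\end{proof}

\section{Random words}\label{S:random}

In this section $\mu$ is a fixed admissible probability measure on $G$, and $w_n$ denotes a random word of length $n$.

\subsection{Stationary measures}\label{SS:stationary}

For a Borel probability measure $\nu$ on $X$, let $T\nu=\sum_{s\in G}\mu(s)\,s_*\nu$, where $s_*\nu$ is the image of $\nu$ under $I\mapsto s*I$. The map $T$ is continuous for the weak topology. We call $\nu$ {\bf stationary} if $T\nu=\nu$.

For a direction $D=[J]$, the set
$$
X_D=\{I\in X\ |\ D\le[I]\}=\bigcup_{j\ge0}\{I\in X\ |\ J\Delta^{-j}\subseteq I\}
$$
is a countable union of closed sets. We call $\nu$ {\bf proper} if $\nu(X_D)=0$ for every $D\ne0$. With Propositions~\ref{P:height} and~\ref{P:irreducible} at hand, Furstenberg's argument carries over.

\begin{proposition}\label{P:Furstenberg}
Every stationary measure on $X$ is proper.
\end{proposition}

\begin{proof}
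Let $\nu$ be stationary and write $f(D)=\nu(X_D)$. By Lemma~\ref{L:action},
\begin{equation}\label{E:harmonic}
f(D)=\sum_{s\in G}\mu(s)\,f(s^{-1}D).
\end{equation}
Suppose that the set $\mathcal F=\{D\ne0\ |\ f(D)>0\}$ is non-empty. By \eqref{E:harmonic}, $s\mathcal F\subseteq\mathcal F$ for each $s$ in the support of $\mu$. Since $\mu$ is admissible and $Z(G)$ acts trivially, $\mathcal F$ is $G$-invariant. The set $\mathcal M$ of maximal elements of $\mathcal F$ is then $G$-invariant too, and it is non-empty by Proposition~\ref{P:height}.

If $D$ and $D'$ are distinct elements of $\mathcal M$, their least upper bound $D''$ is not in $\mathcal F$. So $X_D\cap X_{D'}=X_{D''}$ has measure zero. Hence, for every $\delta>0$, only finitely many $D\in\mathcal M$ satisfy $f(D)\ge\delta$. It follows that $f$ attains its maximum over $\mathcal M$, and does so on a finite set $\mathcal M_0$.

By \eqref{E:harmonic}, $s^{-1}\mathcal M_0\subseteq\mathcal M_0$ for each $s$ in the support of $\mu$. As $\mathcal M_0$ is finite, it is $G$-invariant. Proposition~\ref{P:irreducible} now shows that $X_D$ is empty for $D\in\mathcal M_0$, contradicting $f(D)>0$.
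\end{proof}

For $h\in G$ and $n\ge0$, let $\nu_{n,h}$ be the law of the random ideal $\dn\red{w_nh}$. By Lemma~\ref{L:action}, $\nu_{n,h}=T^n\nu_{0,h}$.

\begin{corollary}\label{C:limit}
Let $n_j\to\infty$ and let $h_j\in G$ be arbitrary. If $\nu_{n_j,h_j}$ converges weakly to $\nu$, then $\nu$ is proper.
\end{corollary}

\begin{proof}
By admissibility, there is $e\ge1$ such that $\alpha=\Prob(w_e\in Z(G))$ is positive. If $\alpha=1$, then $T^e$ is the identity. Otherwise $T^e=\alpha\,\mathrm{Id}+(1-\alpha)T'$, where $T'$ is an average of translations. Then $T^{eq}$ is the average of the powers of $T'$ for the binomial law with parameters $q$ and $1-\alpha$. The total variation distance between the binomial laws with parameters $q$ and $q+1$ tends to $0$ as $q\to\infty$.

In both cases, the total variation distance between $T^{e(q+1)}\rho$ and $T^{eq}\rho$ tends to $0$, uniformly over all probability measures $\rho$ on $X$. Hence $T^e\nu=\nu$. The measure $\bar\nu=\frac1e(\nu+T\nu+\cdots+T^{e-1}\nu)$ is then stationary, so it is proper. As $\nu\le e\bar\nu$, the measure $\nu$ is proper as well.
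\end{proof}

\subsection{Prefixes of random words}\label{SS:prefixes}

We now deduce three statements about words of finite length. It is essential that they are uniform in the elements by which the random words are multiplied. The first one says that a long prefix cannot be predicted.

\begin{proposition}\label{P:prefix}
For every $\eps>0$ there is $R$ such that
$$
\Prob\big(t\pre\red{w_nh}\big)\le\eps
$$
for all $n\ge R$, all $h\in G$ and all $t\in P$ with $\sup(t)\ge R$.
\end{proposition}

\begin{proof}
Otherwise there are counterexamples $(n_j,h_j,t_j)$ with $n_j\to\infty$ and $\sup(t_j)\to\infty$. Passing to a subsequence, we may assume that $\nu_{n_j,h_j}$ converges weakly to some $\nu$, and that for each $r\ge0$ the element $t_j\wedge\Delta^r$ is eventually equal to some $t^{(r)}$. The set $\{I\in X\ |\ t^{(r)}\in I\}$ is open and closed, so its $\nu$-measure is at least $\eps$. These sets decrease with $r$. Their intersection consists of the reduced ideals containing the unbounded ideal $J=\bigcup_r\dn t^{(r)}$. Thus $\nu(X_{[J]})\ge\eps$, contradicting Corollary~\ref{C:limit}.
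\end{proof}

The second one says that $\|\Delta\|$ independent words are almost coprime.

\begin{proposition}\label{P:coprime}
Let $k\ge\|\Delta\|$. For every $\eps>0$ there is $R$ such that
$$
\Prob\Big(\sup\big(\red{x_1h_1}\wedge\cdots\wedge\red{x_kh_k}\big)\ge R\Big)\le\eps
$$
whenever $x_1,\dots,x_k$ are independent random words of lengths at least $R$ and $h_1,\dots,h_k\in G$.
\end{proposition}

\begin{proof}
Let $E_r\subseteq X^k$ be the set of tuples $(I_1,\dots,I_k)$ such that $I_1\cap\cdots\cap I_k$ contains a positive element of supremum $r$. The sets $E_r$ are open and closed, and they decrease with $r$. For a tuple in all of them, $I_1\cap\cdots\cap I_k$ is unbounded.

Suppose that the statement is false. Take a counterexample for each $R$, and pass to a subsequence along which the laws of the $k$ ideals $\dn\red{x_ih_i}$ converge weakly, to $\nu_1,\dots,\nu_k$. These limits are proper by Corollary~\ref{C:limit}. The product measure $\nu_1\times\cdots\times\nu_k$ gives measure at least $\eps$ to every $E_r$, and hence to $\bigcap_rE_r$.

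Let $(I_1,\dots,I_k)$ be distributed according to this product, and let $J_i=I_1\cap\cdots\cap I_i$. Condition on $I_1,\dots,I_i$, where $1\le i<k$. If $[J_i]\ne0$, then almost surely $[J_i]\not\le[I_{i+1}]$, since $\nu_{i+1}$ is proper; this implies $[J_{i+1}]<[J_i]$. Therefore, almost surely on the event that $J_k$ is unbounded, one has
$$
0<[J_k]<[J_{k-1}]<\cdots<[J_1]<[G].
$$
This chain has $k+1>\|\Delta\|$ steps, which Proposition~\ref{P:height} forbids. So $J_k$ is almost surely bounded, a contradiction.
\end{proof}

The third one says that the product of a fixed reduced element and a random reduced element is almost reduced.

\begin{proposition}\label{P:product}
For every $\eps>0$ there is $R$ such that
$$
\Prob\Big(\big|\zeta\big(a\cdot\red{w_nh}\big)\big|\ge R\Big)\le\eps
$$
for all $n\ge R$, all $h\in G$ and all reduced $a\in G$.
\end{proposition}

\begin{proof}
Let $R_0$ be given by Proposition~\ref{P:prefix} for $\eps/\#\Theta$. Choose $m$ such that $\sup(\theta^m(1))\ge R_0+\kappa$ for all $\theta\in\Theta$, and then choose $R\ge R_0$ as in Lemma~\ref{L:rays}.

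For $\theta\in\Theta$, consider the positive element $t_\theta=a^{-1}(a\vee\theta^m(1))$, which is not random. If $q=\sup(t_\theta)$, then $\theta^m(1)\pre a\Delta^q$. So $\theta^m(1)\Delta^{-q}$ is an element of $\Lambda$ below $a$. By \eqref{E:reduced} it lies below $\Delta^\kappa$, whence $q\ge R_0$.

Let $v=\red{w_nh}$. Since $a$ and $v$ are positive, so is $\zeta(av)$. If $|\zeta(av)|\ge R$, then $\theta^m(1)\pre\zeta(av)\pre av$ for some $\theta\in\Theta$. As also $a\pre av$, we obtain $t_\theta\pre v$. By the choice of $R_0$, this happens for some $\theta$ with probability at most $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:gcd}]
Replacing $a$ by $\red a$ changes neither the coset $Ca$ nor the elements $\red{y_i}$. So we may assume that $a$ is reduced. Let $v_i=\red{x_ib_i}$. Since $C$ is normal, $av_i\in Cy_i$, and hence $\red{y_i}=\red{av_i}$.

By Propositions~\ref{P:coprime} and~\ref{P:product} there is $R_1$, independent of $a$ and the $b_i$, such that if the $x_i$ have lengths at least $R_1$, then with probability at least $1-\eps$
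$$
1\pre v_1\wedge\cdots\wedge v_k\pre\Delta^{R_1}
\qquad\text{and}\qquad
|\zeta(av_i)|\le R_1\quad(i=1,\dots,k).
$$
Suppose that this holds. Then $\red{y_i}=c_i\,av_i=av_i\,c_i^{\,av_i}$ for some $c_i\in C\cap B_{R_1+\kappa}$. The finitely many elements of $C\cap B_{R_1+\kappa}$ have finitely many conjugates, all of which lie in some $B_{R_2}$. Therefore $av_i\Delta^{-R_2}\pre\red{y_i}\pre av_i\Delta^{R_2}$ for each $i$. Taking greatest common divisors gives
$$
a\Delta^{-R_2}\ \pre\ \red{y_1}\wedge\cdots\wedge\red{y_k}\ \pre\ a\Delta^{R_1+R_2}.
$$
The theorem follows with $R=R_1+R_2$.
\end{proof}

\section{Applications}\label{S:applications}

\subsection{An algorithm for the simultaneous conjugacy search problem}\label{SS:algorithm}

Fix a basis of $C\cong\ZZ^r$. We first check that reductions are easy to compute.

\begin{lemma}\label{L:cost}
Given a word of length $L$ representing $w\in G$, one can compute in time $O(L^2)$ the normal form of $\red w$ and the coordinates of the element $c\in C$ with $w=c\red w$. The supremum of $\red w$ and these coordinates are $O(L)$. In particular, one can decide in time $O(L^2)$ whether $w\in C$, as this means $\red w=1$.
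\end{lemma}

\begin{proof}
We use a fixed finite table. For $\lambda\in\Lambda_0$ and $t\in[1,\Delta]\cup\{\Delta^{-1}\}$, it records whether $\lambda t\in\Lambda$ and, if so, the decomposition $\lambda t=c'\lambda'$ with $c'\in C$ and $\lambda'\in\Lambda_0$.

Let $p=\inf(w)$ and $z_j=\zeta(w)\wedge\Delta^{p+j}\in\Lambda$. Then $z_0=\Delta^p$, and $z_j=\zeta(w)$ for $j\ge\sup(w)-p$. We compute successively the decompositions $z_j=c_j\lambda_j$ and the normal forms of $z_j^{-1}w$. For $j=0$, the decomposition is found by $|p|$ uses of the table.

Since $z_{j+1}=\zeta(w)\wedge z_j\Delta$, one has $z_{j+1}=z_jt$, where $t$ is the greatest simple element such that $t\pre z_j^{-1}w$ and $\lambda_jt\in\Lambda$. This element is read off from the table and the first factor of $z_j^{-1}w$. Thus there are $O(L)$ steps, each of which takes time $O(L)$ and changes the coordinates by a bounded amount. At the end, $c=c_j$ and $\red w=\lambda_j\,z_j^{-1}w$.
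\end{proof}

Next we see that a conjugating element can be found once it is known modulo $C$.

\begin{lemma}\label{L:linear}
Given words of length $O(L)$ for $x_1,\dots,x_k$, $y_1,\dots,y_k$ and $f$, one can decide in time $O(L^2)$ whether some element of $Cf$ conjugates each $x_i$ to $y_i$. If so, one finds such an element, as a word of length $O(L)$, within the same time.
\end{lemma}

\begin{proof}
Let $d_i=x_i^{-1}fy_if^{-1}$, and let $A_i$ be the matrix of the automorphism $c\mapsto c^{x_i}$ of $C$. For $c\in C$, the equation $x_i^{cf}=y_i$ is equivalent to $(c^{-1})^{x_i}c=d_i$. In other words, it requires $d_i\in C$ and, in coordinates,
$$
(\mathrm{Id}-A_i)\,c=d_i .
$$
Lemma~\ref{L:cost} decides whether $d_i\in C$ and gives its coordinates, which are $O(L)$. The matrix $A_i$ depends only on the class of $x_i$ in the finite group $G/G_0$. So the matrix of this system of linear equations over $\ZZ$ belongs to a fixed finite set, whose Smith normal forms can be tabulated. We can thus decide whether the system has a solution and, if so, find one with coordinates $O(L)$.
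\end{proof}

Given conjugate tuples $(x_1,\dots,x_k)$ and $(y_1,\dots,y_k)$, the algorithm is the following.
\begin{enumerate}
\item Compute $u=\red{y_1}\wedge\cdots\wedge\red{y_k}$.
\item Run through the elements $b\in G$ in order of increasing $|b|$. For each of them, look for a conjugating element in the coset $C\,bu^{-1}$, using Lemma~\ref{L:linear}. Stop when one is found.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The algorithm only returns conjugating elements. It terminates because every element of $G$ has the form $bu^{-1}$. Step~1 takes time $O(L^2)$, by Lemma~\ref{L:cost} and \S\ref{SS:basic}, and $|u|=O(L)$.

Now let $y_i=x_i^g$, and apply Theorem~\ref{T:gcd} with $a=g^{-1}$ and $b_i=g$. If the random words have lengths at least $R$, then with probability at least $1-\eps$ one has $u=cg^{-1}b$ for some $c\in C$ and $b\in B_R$. In this case $g=bu^{-1}c$. As $C$ is normal,
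\begin{equation}\label{E:coset}
g\in C\,bu^{-1}\quad\text{for some } b\in B_R .
\end{equation}
Hence Step~2 stops after at most $\#B_R$ trials, each of which takes time $O((L+R)^2)$. Since $R$ depends only on $G$, $k$, $\mu$ and $\eps$, the theorem follows.
\end{proof}

\subsection{The Anshel--Anshel--Goldfeld key exchange}\label{SS:AAG}

In the protocol of \cite{AAG}, two parties publish tuples $(a_1,\dots,a_k)$ and $(b_1,\dots,b_k)$. The first party chooses a secret $\alpha\in\langle a_1,\dots,a_k\rangle$ and publishes the elements $b_i^\alpha$. The second one chooses a secret $\beta\in\langle b_1,\dots,b_k\rangle$ and publishes the elements $a_i^\beta$. The shared key is $\alpha^{-1}\beta^{-1}\alpha\beta$. Each party chooses its secret independently of the tuple of the other. We make no further assumption on the secrets.

\begin{proof}[Proof of Corollary~\ref{C:AAG}]
Let $R$ be given by Theorem~\ref{T:gcd} for $\eps/2$. Apply the algorithm of \S\ref{SS:algorithm} to the tuples $(b_i)$ and $(b_i^\alpha)$, but run Step~2 over the whole of $B_R$, keeping one solution from each coset that contains one. By \eqref{E:coset}, with probability at least $1-\eps/2$ the resulting list contains a solution $\alpha'=c\alpha$ with $c\in C$. Since $\alpha$ and $\alpha'$ conjugate the $b_i$ in the same way, $c$ commutes with every $b_i$, and hence with $\beta$.

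Symmetrically, with probability at least $1-\eps/2$ we obtain a list containing an element $\beta'=d\beta$, where $d\in C$ commutes with $\alpha$. As $C$ is abelian,
$$
\alpha'^{-1}\beta'^{-1}\alpha'\beta'
=\alpha^{-1}\beta^{-1}\,(c^{-1}d^{-1}cd)\,\alpha\beta
=\alpha^{-1}\beta^{-1}\alpha\beta .
$$
It remains to output the commutators of all pairs from the two lists. There are at most $(\#B_R)^2$ of them.
\end{proof}

\section{Examples}\label{S:examples}

\subsection{Relation with cyclic sliding}

Suppose that $C$ is generated by a central power of $\Delta$. If $\zeta(y)=\Delta^p\lambda$ with $\Delta^p\in C$ and $\lambda\in\Lambda_0$, then $p\le\inf(y)\le p+\kappa$. So $\red y$ and $y\Delta^{-\inf(y)}$ differ by a bounded power of $\Delta$, and Theorem~\ref{T:gcd} also holds for the element
$$
y_1\Delta^{-\inf(y_1)}\wedge\cdots\wedge y_k\Delta^{-\inf(y_k)} .
$$
Its first factor is the greatest common divisor of the initial factors of the $y_i$. For the pair $(y,y^{-1})$, this first factor is the preferred prefix of \cite{GG}. In this sense, Step~1 of the algorithm computes one long cyclic sliding of the tuple.

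\subsection{Why the subgroup $C$ is needed}

Let $G=\ZZ^2$ with $\Delta=(1,1)$, and let $\mu$ give weights $2/3$ and $1/3$ to the atoms $(1,0)$ and $(0,1)$. For random words $x_i$ of length $n$, the elements $x_i\Delta^{-\inf(x_i)}$ are all close to $(n/3,0)$, up to an error $o(n)$. Their greatest common divisor is unbounded, however large $k$ is. So powers of $\Delta$ do not suffice in general.

Nor can $C$ be replaced by the centre. The Garside group $\langle a,b\ |\ a^2=b^2\rangle$, with $\Delta=a^2$, has centre $\langle\Delta\rangle$, while $C=\langle a^2,ab\rangle\cong\ZZ^2$ has index two. Here the two directions defined by the powers of $ab$ and of $ba$ are exchanged by $a$. They form a finite orbit which reduction modulo the centre would not remove. In this group all the work of the algorithm is done by the linear system of Lemma~\ref{L:linear}.

\subsection{The number of words}

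The hypothesis $k\ge\|\Delta\|$ is used only in Proposition~\ref{P:coprime}, where it can be weakened to $k\ge h$, with $h$ the maximal number of steps in a chain of directions. One is also free to choose the Garside structure. For the braid group on $n$ strands, the Birman--Ko--Lee structure gives Theorem~\ref{T:main} for all $k\ge n-1$. We do not know whether the conclusion of Theorem~\ref{T:main} holds in every Garside group for $k=2$, or for $k=1$.

\end{document}
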